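\documentclass[10pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Floc}{\mathscr F_{\mathrm{loc}}}
\newcommand{\BV}{\mathrm{BV}_{\mathrm{loc}}}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\N}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fk}{\mathfrak k}
\newcommand{\dd}{\mathsf d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

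\begin{document}

\title[The UAMWI for all local field redefinitions]{The unitary anomalous Master Ward Identity for all local field redefinitions, its twisted cocycle relation and the $L_\infty$-algebra of anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunetti, D\"utsch, Fredenhagen and Rejzner proved that, in perturbation theory, an affine transformation of a scalar field acts on the S-matrix like a finite renormalization, and that this anomaly is a cocycle whose infinitesimal form extends the Wess-Zumino condition. They asked for the group-like structure behind the $L_\infty$-algebra of anomalies for more general symmetries. We find this structure for all formal local field redefinitions, nonlinear and with arbitrarily many derivatives, on every globally hyperbolic spacetime. The unitary anomalous Master Ward Identity holds for all of them, with a unique anomaly which satisfies a twisted cocycle relation. The $L_\infty$-algebra integrates to a group, which is complementary to an extended renormalization group and consists of all local invariances of the on-shell S-matrix. The twist cannot be avoided: on Minkowski space, for every dimension $d\ge3$ and every mass, no choice of time-ordered products gives the ordinary cocycle relation.
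\end{abstract}

\maketitle

\section{Introduction}

A change of field variables is harmless in classical field theory. After renormalization it is accompanied by correction terms, the \emph{anomalies}, and the law by which changes of variables compose imposes algebraic constraints on these terms. The best known constraint is the consistency condition of Wess and Zumino \cite{WZ71}.

In perturbative algebraic quantum field theory (pAQFT), infinitesimal changes of variables are governed by the Master Ward Identity \cite{DB02}. Its anomalous version (AMWI), due to Brennecke and D\"utsch \cite{BD08}, holds for every local vector field on the configuration space. Hollands \cite{Hol08} extended it to curved spacetimes and antifields, Fredenhagen and Rejzner \cite{FR13} based a renormalized Batalin-Vilkovisky (BV) formalism on it, and Fr\"ob \cite{Fro19} showed that the anomalies define an $L_\infty$-algebra.

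A finite version, the unitary anomalous Master Ward Identity (UAMWI), was introduced by Brunetti, D\"utsch, Fredenhagen and Rejzner \cite{BDFR21} for the group $\G_c$ generated by diffeomorphisms and pointwise affine field redefinitions. It says that the action $g_L$ of $g\in\G_c$ on interactions has the same effect on the S-matrix as a renormalization $\zeta_g$, and that
\begin{equation}\label{eq:cocycle}
\zeta_{gh}=\zeta_h\,h_L^{-1}\zeta_g\,h_L\ .
\end{equation}
In \cite{BDFR22} these authors prove an off-shell version. They identify the infinitesimal form of \eqref{eq:cocycle} with an extended Wess-Zumino condition, and derive it also from the $L_\infty$-structure. These results use that the transformations are affine in the field. Their paper closes with the problem of finding the group-like structure that belongs to the $L_\infty$-algebra for more general symmetries, and its relation to renormalization.

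We solve this problem for scalar fields in formal perturbation theory. Let $\G$ be the group of all substitutions $\phi\mapsto\phi+\sum_{k\ge1}\lambda^kQ_k$, where the $Q_k$ are compactly supported polynomials in $\phi$ and its derivatives. We embed $\G$ into a group $\A$ of local maps of interactions and prove two exact factorizations,
\[
\A=\K\,\R=\hK\,\R\ .
\]
Here $\R$ is the St\"uckelberg-Petermann renormalization group with field independence dropped, $\K\supset\G$ consists of field redefinitions which may depend on the interaction, and $\hK$ is the group of all elements of $\A$ which preserve the on-shell S-matrix. Comparing the two factorizations gives the off-shell UAMWI for every $g\in\G$, with a unique anomaly $\zeta_g\in\R$ (Theorem \ref{thm:UAMWI}). The anomaly satisfies a twisted cocycle relation, which becomes \eqref{eq:cocycle} for affine $h$ (Theorem \ref{thm:twisted}). Infinitesimally, the extended Wess-Zumino condition holds for all local vector fields after an explicit correction of the Lie bracket (Theorem \ref{thm:WZ}). The group $\hK$ integrates the $L_\infty$-algebra (Proposition \ref{prop:Linf}).

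One would prefer to have \eqref{eq:cocycle} itself on all of $\G$, at least for well chosen time-ordered products. Section \ref{sec:obstruction} shows that this is impossible. On Minkowski space the relation fails for every dimension $d\ge3$, every mass and all time-ordered products (Theorem \ref{thm:nogo}). We assume neither covariance nor power counting, so the usual scaling anomaly does not settle the massive case; the proof uses the higher spin symmetries of the free field instead. For massless fields in even dimensions we prove more: no local deformation of the classical action of the Lie algebra of $\G$ preserves the on-shell S-matrix (Theorem \ref{thm:noaction}).

Nonlinear field redefinitions have a long history under the name of the equivalence theorem, see e.g.\ \cite{Chi61,BL76,BMSV99}. Closest to our construction is the work of Anselmi \cite{Ans13}. Using dimensional regularization, where Jacobians are trivial, he restores the linear coupling of sources after a nonlinear change of variables by a further, source dependent one. The same idea, trading sources for the field equation, underlies Section \ref{sec:complex}, where we apply it in the presence of anomalies. Pairs of complements to one subgroup have been studied abstractly by Agore and Militaru \cite{AM15}, and our twisted cocycle relation is an instance of their notion of a deformation map.

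\section{The framework}\label{sec:framework}

\subsection{Perturbative algebraic quantum field theory}
We follow \cite[Sect.~2]{BDFR22}. Let $M$ be a globally hyperbolic spacetime of dimension $d\ge3$ and $\Phi$ an $n$-component real scalar field. Densities are identified with functions by means of the metric. The free Lagrangian $L$ has the Euler-Lagrange derivative $L'[\phi]=-K\phi$, with $K=\Box+m^2$. The $\star$-product is defined by a Hadamard bisolution $H$, and $E$ denotes the associated Feynman propagator, $KE=EK=-i$. We put $\hbar=1$, except in Subsection \ref{sec:noaction}.

A \emph{local field} $B$ is a polynomial in $\Phi$ and its derivatives with smooth complex coefficient functions. The space $\Floc$ of local functionals is spanned by the integrals $B(f)=\int fB$ with test functions $f$. A \emph{source} is a functional $J=\langle\Phi,j\rangle$ with a test function $j$. A multilinear map $u$ of local functionals is called \emph{local} if, for fixed local fields $B_1,\dots,B_r$,
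\[
u\bigl(B_1(f_1),\dots,B_r(f_r)\bigr)=\int\sum_\alpha C_\alpha\,\nabla^{\alpha_1}f_1\cdots\nabla^{\alpha_r}f_r
\]
with a locally finite sum and local fields $C_\alpha$. It is \emph{supported} in a closed set $N$ if all $C_\alpha$ can be chosen with support in $N$. These notions apply to formal power series term by term, and also when antifields occur. Compositions of local maps are local.

The time-ordered products $T=(T_r)$ are multilinear maps on $\Floc$, with S-matrix $S(F)=Te^{iF}$. We require causal factorization, the microlocal spectrum condition, field independence and the field equation
\begin{equation}\label{eq:FE}
T(\mathcal F\cdot J)=T\bigl(\langle\mathcal F',Ej\rangle\bigr)+T(\mathcal F)\cdot J
\end{equation}
for products $\mathcal F$ of local functionals. No covariance and no bound on scaling degrees is imposed. The map $T_1$ may be any change of Wick ordering. Thus it acts on local fields, is linear over smooth functions, and commutes with total derivatives and with derivatives with respect to the jet variables. It fixes the fields of degree at most $1$, and $T_1-\id$ lowers the degree.

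Such products exist \cite{BF00,HW02}. By the Main Theorem of renormalization \cite{PS16,DF04,BDF09}, any two S-matrices are related by $S\mapsto S\circ Z$, where $Z$ is an invertible, local and field independent formal power series which commutes with the addition of sources. We call
\[
W(F)\doteq S(F)[0]
\]
the \emph{vacuum functional}. Field independence and \eqref{eq:FE} imply
\begin{equation}\label{eq:shift}
T(e^{iJ}\mathcal F)[\phi]=e^{iJ[\phi]-\frac12\langle j,Ej\rangle}\,(T\mathcal F)[\phi+iEj]\ .
\end{equation}

\subsection{The anomalous Master Ward Identity}
Let $\BV^p$ be the space of local functionals of $\Phi$ and of the antifields $\Phi^\ddagger$ which have degree $p$ in the latter. Antifields are spectators for $T$. The space $\fX\doteq\BV^1$ is the Lie algebra of local vector fields. An element $X=\int\Phi^\ddagger_aQ^a$ has a compactly supported local field $Q$ as its \emph{characteristic} and acts by $\partial_XF=\langle F',Q\rangle$. The bracket is fixed by $[\partial_X,\partial_Y]=\partial_{[X,Y]}$. For $F\in\Floc$ put
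\[
\epsilon_F\doteq(L+F)'\ ,\qquad s_F\doteq\int\epsilon_F\,\frac{\delta}{\delta\Phi^\ddagger}\ ,
\]
so that $s_FX=\partial_X(L+F)$.

We use the AMWI in the following form, see \cite[Thm.~7]{BD08}, \cite[Prop.~3]{Hol08}, \cite{Fro19} and \cite[Sect.~6]{BDFR22}. \emph{There are linear maps $\Delta_F:\BV^p\to\BV^{p-1}$, which are formal power series in $F$ and are local jointly in $F$ and in their argument, such that}
\begin{equation}\label{eq:AMWI}
s_0\,T(e^{iF}\X)=T\bigl(e^{iF}\,\hat s_F\X\bigr)\ ,\qquad \hat s_F\doteq s_F-\Delta_F\ .
\end{equation}
If this holds for $S$, it holds for $S\circ Z$, with $\hat s_F$ replaced by $Z'(F)^{-1}\hat s_{Z(F)}Z'(F)$. So it holds for all our time-ordered products. For $X\in\fX$ we write $\Delta X(F)\doteq\Delta_FX$.

\begin{lemma}\label{lem:source}
We have $\hat s_F^2=0$, and $\Delta_{F+J}=\Delta_F$ for every source $J$.
\end{lemma}
\begin{proof}
The map $\X\mapsto T(e^{iF}\X)$ is injective on formal power series in $F$, because $T_1$ is injective. Hence $s_0^2=0$ gives the first claim. Write \eqref{eq:shift} as $T(e^{iJ}\mathcal F)=\tau_jT\mathcal F$, and put $\iota_j=\int j\,\delta/\delta\Phi^\ddagger$. From $L'[\phi]=L'[\phi+iEj]+j$ we get $s_0\tau_j=\tau_j(s_0+\iota_j)$. Therefore
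\[
T\bigl(e^{i(F+J)}\hat s_{F+J}\X\bigr)=s_0\tau_jT(e^{iF}\X)=T\bigl(e^{i(F+J)}(\hat s_F+\iota_j)\X\bigr)\ .
\]
Since $s_{F+J}=s_F+\iota_j$, the second claim follows.
\end{proof}

\subsection{Field redefinitions and local maps of interactions}
Let $\lambda$ be a formal parameter. The group of \emph{local field redefinitions} is $\G\doteq\exp(\lambda\fX[[\lambda]])$. The element $g=\exp X$ acts on functionals by the substitution $g_*=\exp\partial_X$, and $(gh)_*=g_*h_*$. On interactions it acts by
\[
g_LF\doteq(g_*L-L)+g_*F\ .
\]
We call $g$ \emph{affine} if the characteristic of $X$ has degree at most $1$ in $\Phi$; derivatives of any order are allowed. The elements of $\G_c$, expanded around the identity, are affine.

Let $\fa^p$ be the space of formal power series $u(F)$ with values in $\BV^p$ which are local, have compact support, and for which $u(F+J)$ is a polynomial in the source $J$. The degree of this polynomial is the \emph{source degree} of $u$. Note that $u(F+c)=u(F)$ for constants $c$, since $c$ is the integral of a function supported outside of the support of $u$.

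The space $\fa\doteq\fa^0$ is closed under $(u,v_1,\dots,v_r)\mapsto\langle u^{(r)},v_1\otimes\dots\otimes v_r\rangle$, and source degrees at most add up. In particular $\fa$ is a Lie algebra with the bracket $[u,v]=\langle u',v\rangle-\langle v',u\rangle$, and the elements of source degree $0$ form a subalgebra $\fr$. By Taylor's formula
\[
\A\doteq\id+\lambda\fa[[\lambda]]\qquad\text{and}\qquad\R\doteq\id+\lambda\fr[[\lambda]]
\]
are groups under composition. The time-one flow $\exp$ maps $\lambda\fa[[\lambda]]$ bijectively onto $\A$, and $\lambda\fr[[\lambda]]$ onto $\R$. By the Baker-Campbell-Hausdorff formula, every Lie subalgebra $\mathfrak b\subset\fa$ defines a subgroup $\exp(\lambda\mathfrak b[[\lambda]])$.

The group $\R$ consists of the $Z\in\A$ with $Z(F+J)=Z(F)+J$. It is the renormalization group of compactly supported maps, without the conditions of field independence and $Z(0)=0$.

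The formula $\rho(X)(F)\doteq\partial_X(L+F)$ defines a Lie algebra homomorphism $\rho:\fX\to\fa$, and $g_L=\exp\rho(X)$ for $g=\exp X$. Since $g_L(F+J)-g_LF=g_*J$ determines $g$, we identify $g$ with $g_L$ and regard $\G$ as a subgroup of $\A$. Finally, $\Delta X\in\fr$ by Lemma \ref{lem:source}.

\section{The BV complex of interaction dependent multivector fields}\label{sec:complex}

The classical and the quantum BV operator define differentials $s,\hat s:\fa^p\to\fa^{p-1}$ by
\[
(su)(F)=s_F\,u(F)\ ,\qquad(\hat su)(F)=\hat s_F\,u(F)\ .
\]
For $X\in\fX\subset\fa^1$ we have $sX=\rho(X)$ and $\hat sX=\rho(X)-\Delta X$. Both complexes turn out to be resolutions of $\fr$.

\begin{proposition}\label{prop:resolution}
Let $\dd=s$ or $\dd=\hat s$. The complex $(\fa^\bullet,\dd)$ is exact in all degrees $p\ge1$, and
\begin{equation}\label{eq:split}
\fa=\dd\fa^1\oplus\fr\ .
\end{equation}
The same holds for the subcomplex of maps supported in a given closed set.
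\end{proposition}
\begin{proof}
For $u\in\fa^p$ and an auxiliary smooth function $\epsilon$ with values in $\CC^n$ we define
\[
U(F;\epsilon)[\phi]\doteq u\bigl(F+\langle\Phi,\epsilon-\epsilon_F[\phi]\rangle\bigr)[\phi]\ .
\]
This makes sense because $u$ has compact support and is polynomial in the source. The map $U$ is local in $F$ and $\epsilon$, compactly supported and polynomial in $\epsilon$. It does not change under $F\mapsto F+J$, since $\epsilon_{F+J}=\epsilon_F+j$. Conversely, every $U$ with these properties arises from exactly one $u\in\fa^p$, namely $u(F)=U(F;\epsilon_F)$. The source degree of $u$ is the degree of $U$ in $\epsilon$.

In terms of $U$, the operator $s$ becomes $\partial=\int\epsilon\,\delta/\delta\Phi^\ddagger$. Put $\eta=\int\Phi^\ddagger\,\delta/\delta\epsilon$. On terms of degree $\ell$ in $\epsilon$ and degree $p$ in the antifields,
\[
\partial\eta+\eta\partial=\ell+p\ .
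\]
By Lemma \ref{lem:source}, $\dd-s$ does not raise the source degree.

Suppose now that $u\in\fa^p$ has source degree $\ell$, that $\ell+p>0$, and that $\dd u$ has source degree at most $\ell$. Then the leading part $U_\ell$ satisfies $\partial U_\ell=0$, so $U_\ell=\partial\eta U_\ell/(\ell+p)$. Let $w\in\fa^{p+1}$ correspond to $\eta U_\ell/(\ell+p)$. Then $u-\dd w$ has source degree less than $\ell$; for $\ell=0$ this means that it vanishes. Moreover $\dd(u-\dd w)=\dd u$.

We iterate this step. If $p\ge1$ and $\dd u$ has source degree $0$, we find $u\in\dd\fa^{p+1}$. This proves exactness, and for $p=1$ it proves $\dd\fa^1\cap\fr=0$. If $p=0$, the condition on $\dd u$ is empty and we reach source degree $0$, so $\fa=\dd\fa^1+\fr$. None of the operations enlarges supports.
\end{proof}

We put $\fk\doteq s\fa^1$ and $\hat\fk\doteq\hat s\fa^1$.

\begin{lemma}\label{lem:subalgebras}
Both $\fk$ and $\hat\fk$ are Lie subalgebras of $\fa$, and
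\begin{equation}\label{eq:annihilator}
\hat\fk=\{u\in\fa\ :\ \langle W'(F),u(F)\rangle=0\}\ .
\end{equation}
\end{lemma}
\begin{proof}
For $X,Y\in\fa^1$ the chain rule gives
\[
[sX,sY]=s\bigl([X,Y]+\langle X',sY\rangle-\langle Y',sX\rangle\bigr)\ ,
\]
where $[X,Y](F)=[X(F),Y(F)]$. So $\fk$ is a subalgebra. The right-hand side of \eqref{eq:annihilator} is a subalgebra as well, and it remains to prove the equality.

We have $\langle W'(F),u(F)\rangle=iT(e^{iF}u(F))[0]$. The left-hand side of \eqref{eq:AMWI} vanishes at $\phi=0$, which gives one inclusion. By \eqref{eq:split}, the other one follows if every $z\in\fr$ with $T(e^{iF}z(F))[0]=0$ vanishes. Replace $F$ by $F+J$ with $j=K\psi$, where $\psi$ has compact support. Then $iEj=\psi$, and \eqref{eq:shift} yields $T(e^{iF}z(F))[\psi]=0$. Since $\psi$ is arbitrary, $z=0$.
\end{proof}

\section{The unitary identity and the twisted cocycle relation}\label{sec:UAMWI}

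Let
\[
\K\doteq\exp(\lambda\fk[[\lambda]])\ ,\qquad\hK\doteq\exp(\lambda\hat\fk[[\lambda]])\ .
\]
An element of $\K$ is the flow of an equation $\dot F_t=\partial_{X(F_t)}(L+F_t)$. It therefore moves each interaction by a field redefinition which may depend on that interaction. In particular $\G\subset\K$.

\begin{proposition}\label{prop:factor}
Every element of $\A$ is uniquely a product $kZ$ with $k\in\K$, $Z\in\R$, and also uniquely a product $\hat k\hat Z$ with $\hat k\in\hK$, $\hat Z\in\R$. Moreover,
\begin{equation}\label{eq:stabilizer}
\hK=\{\Psi\in\A\ :\ W\circ\Psi=W\}\ .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi\in\A$, and suppose that $\Psi=kZ+\lambda^ru+O(\lambda^{r+1})$ with $k\in\K$ and $Z\in\R$. Split $u=u_1+u_2$ with $u_1\in\fk$ and $u_2\in\fr$. Replacing $k$ by $k\exp(\lambda^ru_1)$ and $Z$ by $\exp(\lambda^ru_2)Z$ removes the error of order $r$. This recursion converges as a formal power series. The lowest nontrivial coefficient of an element of $\K\cap\R$ would lie in $\fk\cap\fr=0$, so the factors are unique. The proof for $\hK$ is the same.

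By \eqref{eq:annihilator}, $\hK$ preserves $W$. If $\hat k\hat Z$ preserves $W$, then so does $\hat Z$. Its lowest nontrivial coefficient would lie in $\hat\fk\cap\fr=0$, hence $\hat Z=\id$.
\end{proof}

To state the UAMWI off shell, let $q$ be a smooth function and $L_q\doteq L-\langle\Phi,q\rangle$. For $\Psi\in\A$ put
\[
\Psi_q(F)\doteq\Psi\bigl(F-\langle\Phi,q\rangle\bigr)+\langle\Phi,q\rangle\ .
\]
This is well defined, since the coefficients of $\Psi-\id$ are compactly supported and polynomial in sources. For $\Psi=g_L$ we get $\Psi_q=g_{L_q}$, and for $Z\in\R$ we get $Z_q=Z$.

\begin{theorem}\label{thm:UAMWI}
For every local field redefinition $g\in\G$ there is a unique $\zeta_g\in\R$ such that
\begin{equation}\label{eq:UAMWI}
S(g_{L_q}F)[\phi]=S(\zeta_gF)[\phi]\qquad\text{for all $F$ and $\phi$, with }q=L'[\phi]\ .
\end{equation}
It satisfies $\supp(\zeta_g-\id)\subset\supp g$ and $\zeta_{\exp\lambda X}=\id+\lambda\Delta X+O(\lambda^2)$ for $X\in\fX$. More generally, every $\Psi\in\A$ has a unique $\zeta_\Psi\in\R$ for which \eqref{eq:UAMWI} holds with $\Psi_q$ in place of $g_{L_q}$. It is the second factor in $\Psi=\hat k\,\zeta_\Psi$, $\hat k\in\hK$.
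\end{theorem}
\begin{proof}
By Proposition \ref{prop:factor}, this second factor is the only element of $\R$ with
\begin{equation}\label{eq:vacuum}
W\circ\Psi=W\circ\zeta_\Psi\ .
\end{equation}
Equation \eqref{eq:vacuum} is the case $\phi=0$ of \eqref{eq:UAMWI}, which proves uniqueness.

At a fixed order in $\lambda$ and $F$, both sides of \eqref{eq:UAMWI} depend only on the restriction of $\phi$ to a compact set. So we may assume that $\phi$ has compact support. Then $q=-K\phi$ satisfies $iEq=-\phi$, and \eqref{eq:shift} gives
\[
S\bigl(G+\langle\Phi,q\rangle\bigr)[\phi]=e^{\frac i2\langle\phi,q\rangle}\,W(G)\ .
\]
We apply this to $G=\Psi(F-\langle\Phi,q\rangle)$ and to $G=\zeta_\Psi(F-\langle\Phi,q\rangle)$. By \eqref{eq:vacuum} the results agree, which is \eqref{eq:UAMWI} as an identity of formal power series in $\phi$. At each order in $\lambda$ and $F$ both sides are polynomials in $\phi$, so the identity holds as stated.

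The factorization can be carried out among the maps supported in $\supp g$, by the last sentence of Proposition \ref{prop:resolution}. The first order term is read off from $\rho(X)=\hat sX+\Delta X$.
\end{proof}

Taking $q=0$ in \eqref{eq:UAMWI}, we see that $\hK$ is exactly the group of those $\Psi\in\A$ for which $S\circ\Psi=S$ on all solutions of the free field equation. In this sense the UAMWI accounts for every local invariance of the on-shell S-matrix.

For $Z\in\R$ and $h\in\K$, define $Z\triangleright h\in\K$ and $Z\triangleleft h\in\R$ by the factorization
\[
Zh=(Z\triangleright h)(Z\triangleleft h)\ .
\]
These are the two actions of a matched pair of groups \cite{Tak81}. They are classical objects and do not depend on $T$.

\begin{theorem}\label{thm:twisted}
For all $g,h\in\K$, in particular for all local field redefinitions, the anomaly satisfies the twisted cocycle relation
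\begin{equation}\label{eq:twisted}
\zeta_{gh}=\zeta_{\zeta_g\triangleright h}\ (\zeta_g\triangleleft h)\ .
\end{equation}
The map $g\mapsto g\zeta_g^{-1}$ is a bijection $\K\to\hK$, under which the product of $\hK$ corresponds to $g*h=g\,(\zeta_g^{-1}\triangleright h)$.

If $h\in\G$ is affine, then \eqref{eq:twisted} is the ordinary cocycle relation \eqref{eq:cocycle}, for arbitrary $g$. If $g\in\G$ is affine, then $\zeta_g$ is field independent.
\end{theorem}
\begin{proof}
Using \eqref{eq:vacuum} twice we obtain
\[
W\circ gh=W\circ\zeta_gh=W\circ(\zeta_g\triangleright h)(\zeta_g\triangleleft h)=W\circ\zeta_{\zeta_g\triangleright h}\,(\zeta_g\triangleleft h)\ ,
\]
and \eqref{eq:twisted} follows by uniqueness. Each coset of $\R$ in $\A$ contains exactly one element of $\K$ and one of $\hK$. This gives the bijection. The product $g\zeta_g^{-1}h\zeta_h^{-1}$ lies in the coset of $g\,(\zeta_g^{-1}\triangleright h)$, which gives the formula for $*$.

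If $h$ is affine, then $h_*J$ is a source plus a constant. Hence $h_L^{-1}Zh_L\in\R$ for all $Z\in\R$, that is, $Z\triangleright h=h$ and $Z\triangleleft h=h_L^{-1}Zh_L$.

Now let $h$ be a shift $\phi\mapsto\phi+\psi$. The field equation \eqref{eq:FE} says that $\Delta X=0$ when the characteristic of $X$ does not depend on $\Phi$. So $\zeta_h=\id$, and therefore $\zeta_{gh}=h_L^{-1}\zeta_gh_L$ and $\zeta_{hg}=\zeta_g$. For affine $g$ we have $gh=h'g$ with another shift $h'$. Thus $\zeta_g$ commutes with $h_L$. It also commutes with the addition of $h_*L-L$, a source plus a constant. Hence it commutes with $h_*$, which is field independence.
\end{proof}

\begin{remark}
For $g\in\G_c$, uniqueness shows that $\zeta_g$ is the anomaly of \cite[Thm.~A.1]{BDFR22}. At each order in $\lambda$, $\zeta_g$ is computed from $\Delta$ in finitely many algebraic steps, and $\zeta_g=\id$ if $\Delta=0$. If $T$ is unitary, then $\Delta$ is real and the construction works over $\RR$. A change $S\mapsto S\circ Z$ of the time-ordered products replaces $\hK$ by $Z^{-1}\hK Z$, by \eqref{eq:stabilizer}.
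\end{remark}

\section{Consistency relation for all local vector fields and the $L_\infty$-algebra}\label{sec:WZ}

For $X,Y\in\fX$ put
\begin{equation}\label{eq:Omega}
\begin{split}
\Omega(X,Y)(F)\doteq{}&\langle(\Delta Y)'(F),\Delta X(F)\rangle-\langle(\Delta X)'(F),\Delta Y(F)\rangle
+\partial_X\Delta Y(F)-\partial_Y\Delta X(F)\\
&-\langle(\Delta Y)'(F),\partial_X(L+F)\rangle+\langle(\Delta X)'(F),\partial_Y(L+F)\rangle\ .
\end{split}
\end{equation}
The extended Wess-Zumino condition, proved in \cite[Thms.~4.1 and 5.1]{BDFR22} for the Lie algebra of $\G_c$, reads
\begin{equation}\label{eq:oldWZ}
\Delta([X,Y])=\Omega(X,Y)\ .
\end{equation}
Its left-hand side does not depend on sources, but for nonlinear vector fields the right-hand side may. To measure this dependence we define $\Theta=\Theta_F(X,Y)\in\fX$ by
\begin{equation}\label{eq:Theta}
\partial_\Theta J=\langle(\Delta Y)'(F),\partial_XJ\rangle-\langle(\Delta X)'(F),\partial_YJ\rangle\qquad\text{for all sources }J\ .
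\end{equation}
The right-hand side is local and linear in $j$. After integration by parts it takes the form $\langle j,Q\rangle$ with a unique $Q$, the characteristic of $\Theta$. As a function of $F$, $\Theta$ is an element of $\fa^1$ of source degree $0$.

\begin{theorem}\label{thm:WZ}
For all local vector fields $X,Y\in\fX$, with $\Theta=\Theta_F(X,Y)$,
\begin{equation}\label{eq:newWZ}
\Delta\bigl([X,Y]+\Theta\bigr)(F)=\Omega(X,Y)(F)+\partial_\Theta(L+F)\ .
\end{equation}
Equivalently, $[\hat sX,\hat sY]=\hat s([X,Y]+\Theta)$. If $X$ and $Y$ are affine, then $\Theta=0$.
\end{theorem}
\begin{proof}
Expanding the bracket gives $[\hat sX,\hat sY]=\rho([X,Y])-\Omega(X,Y)$, so the two formulations are equivalent. By Lemma \ref{lem:subalgebras},
\[
u\doteq[\hat sX,\hat sY]-\hat s([X,Y]+\Theta)=\Delta([X,Y]+\Theta)-\Omega(X,Y)-s\Theta
\]
belongs to $\hat\fk$. Under $F\mapsto F+J$ the first term on the right does not change, $\Omega(X,Y)$ changes by $-\partial_\Theta J$, and $s\Theta$ changes by $\partial_\Theta J$. Hence $u\in\hat\fk\cap\fr=0$. For affine $X$ and $Y$, the functionals $\partial_XJ$ and $\partial_YJ$ are sources plus constants, so \eqref{eq:Theta} vanishes.
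\end{proof}

The $L_\infty$-algebra of \cite{Fro19} and \cite[Sect.~6]{BDFR22}, expanded around the interaction $F$, has the unary bracket $\hat s_F$. Every $F\in\lambda\Floc[[\lambda]]$ is a Maurer-Cartan element, since it contains no antifields. As usual \cite{Get09}, two such elements $F_0,F_1$ are \emph{gauge equivalent} if they are joined by a solution of
\begin{equation}\label{eq:gauge}
\dot F_t=\hat s_{F_t}X_t\ ,\qquad X_t\in\lambda\fX[t][[\lambda]]\ .
\end{equation}

\begin{proposition}\label{prop:Linf}
The gauge equivalence classes in $\lambda\Floc[[\lambda]]$ are the orbits of $\hK$.
\end{proposition}
\begin{proof}
The flow of \eqref{eq:gauge} is obtained by iteration in $\lambda$ and lies in $\A$. It preserves $W$ by \eqref{eq:annihilator}, so it lies in $\hK$ by \eqref{eq:stabilizer}. Conversely, an element of $\hK$ has the form $\exp(\hat sX)$ with $X\in\lambda\fa^1[[\lambda]]$. The curve $F_t=\exp(t\hat sX)(F_0)$ solves \eqref{eq:gauge} with $X_t=X(F_t)$.
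\end{proof}

Thus $\hK$ integrates the $L_\infty$-algebra. By Proposition \ref{prop:resolution}, its Lie algebra is $\fa^1/\hat s\fa^2$, and the multivector fields of higher degree contribute no homology. For this reason an ordinary group suffices.

\section{Obstruction to the ordinary cocycle relation}\label{sec:obstruction}

\subsection{A criterion}
The following holds on every globally hyperbolic spacetime.

\begin{proposition}\label{prop:criterion}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The ordinary cocycle relation \eqref{eq:cocycle} holds for all $g,h\in\G$.
\item[(ii)] The extended Wess-Zumino condition \eqref{eq:oldWZ} holds for all $X,Y\in\fX$.
\item[(iii)] $\Delta X(F)=\Delta X(0)$ for all $X\in\fX$ and all $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (iii). Then $\Theta=0$, which gives (ii). For $g=\exp X$, the flow of $\hat sX$ has the form $F\mapsto g_L(F+G)$ with $G$ independent of $F$. So $\zeta_gF=F-G$. Then $h_L^{-1}\zeta_gh_L$ is again a translation and lies in $\R$, which gives (i).

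Assume (i), and take $g=\exp\lambda X$ and $h=\exp\lambda Y$. Then
\[
h_L^{-1}\zeta_gh_L=\zeta_g+\lambda^2[\Delta X,\rho(Y)]+O(\lambda^3)
\]
lies in $\R$, so $[\Delta X,\rho(Y)]\in\fr$. This means $\langle(\Delta X)'(F),\partial_YJ\rangle=0$ for all $Y$ and $J$. Every local functional has the form $\partial_YJ$, so (iii) holds.

Assume (ii). Then $\Omega(X,Y)$ does not depend on sources, so $\Theta=0$. Let $B$ be a local field and $f$ a test function in a chart, and use the coordinate volume there. Let the characteristic of $Y$ have the single component $Q^1=\partial_\mu(fB)$. If $j_1=1$ near $\supp f$, then $\partial_YJ=0$, and \eqref{eq:Theta} gives $\langle(\Delta Y)'(F),\partial_XJ\rangle=0$ for all $X$. Here $\partial_XJ$ can be any local functional supported near $\supp f$. By locality, $(\Delta Y)'(F)=0$. Now take $j_1=x^\mu$ near $\supp f$. Then $\partial_YJ=-B(f)$, and \eqref{eq:Theta} gives $\langle(\Delta X)'(F),B(f)\rangle=0$ for all $X$. This proves (iii).
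\end{proof}

\subsection{Minkowski space}
From now on $M=\RR^d$ is Minkowski space. A change of $H$ can be absorbed into $T$ without changing $\Delta$, so we take $H$ to be the vacuum two-point function.

\begin{theorem}\label{thm:nogo}
Let $d\ge3$, $m\ge0$ and $n\ge1$. For every choice of time-ordered products, the statements of Proposition \ref{prop:criterion} are false. More precisely, for some $X\in\fX$ the term of first or of second order in $F$ of $\Delta X(F)$ is nonzero.
\end{theorem}

The Master Ward Identity can be fulfilled to first order in the interaction \cite[Sect.~5.4.1]{BD08}, so the obstruction appears at the lowest possible order.

We use only one component of the field. Put $\theta=x^\mu\partial_\mu$, and
\[
k=2\ \text{ for even }d\ ,\qquad k=3\ \text{ for odd }d\ ,\qquad\nu=k(d-2)\ .
\]
Then $\nu-d$ is a nonnegative even integer. The idea of the proof is that the Ward identities would force a renormalization of $E^k$ to satisfy the same differential equations as $E^k$ does away from the origin. We first show that no renormalization does.

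\begin{lemma}\label{lem:homogeneous}
Let $t$ be any extension of $(-x^2+i0)^{-\nu/2}$ from $\RR^d\setminus\{0\}$ to $\RR^d$. Then $(\theta+\nu)t$ is a linear combination of derivatives of $\delta$ whose part of order $\nu-d$ is nonzero.
\end{lemma}
\begin{proof}
The family $(-x^2+i0)^z$ has a simple pole at $z=-\nu/2$, whose residue is a nonzero multiple of $\Box^{(\nu-d)/2}\delta$ \cite[Ch.~III, \S2.4]{GS64}. The constant term of its Laurent series is an extension, and $\theta+\nu$ maps it to twice the residue. Other extensions differ from it by derivatives of $\delta$, and $(\theta+\nu)\partial^\gamma\delta=(\nu-d-|\gamma|)\partial^\gamma\delta$.
\end{proof}

\begin{lemma}\label{lem:ODE}
There are no distributions $t_0,\dots,t_k$ on $\RR^d$ which agree with $k!\,E^{k-l}(\theta E)^l$ for $x\ne0$ and satisfy
\begin{equation}\label{eq:ODE}
\theta t_l=(k-l)\,t_{l+1}-l(d-2)\,t_l-l\,m^2x^2\,t_{l-1}\ ,\qquad l=0,\dots,k\ .
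\end{equation}
\end{lemma}
\begin{proof}
For $x\neq0$ we have $E=h(-x^2+i0)$, where $h$ is holomorphic on $\CC\setminus(-\infty,0]$. As $\sigma\to0$, $h(\sigma)\sim c\,\sigma^{1-d/2}$ and $2\sigma h'(\sigma)\sim(2-d)c\,\sigma^{1-d/2}$, with $c\neq0$. Hence, in $\mathscr D'(\RR^d\setminus\{0\})$,
\begin{equation}\label{eq:limit}
\mu^\nu t_l(\mu x)\longrightarrow k!\,c^k(2-d)^l\,(-x^2+i0)^{-\nu/2}\qquad(\mu\downarrow0)\ .
\end{equation}
By \cite[Sect.~5]{BF00} there are extensions $t_l^0$ with scaling degree $\nu$, and the $t_l-t_l^0$ are combinations of derivatives of $\delta$. Suppose that the highest order $r$ occurring in them exceeds $\nu-d$, and let $v_l$ be the parts of order $r$. The defect of the $t_l^0$ in \eqref{eq:ODE} is supported at the origin and has scaling degree at most $\nu$, so it has order at most $\nu-d$. Therefore
\[
\bigl(l(d-2)-d-r\bigr)v_l=(k-l)\,v_{l+1}\ .
\]
The factor on the left never vanishes, so $v_k=\dots=v_0=0$, a contradiction. Thus all $t_l$ have scaling degree at most $\nu$.

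The last equation in \eqref{eq:ODE} now shows that $(\theta+\nu)t_k$ has scaling degree at most $\nu-2$. So $\frac{d}{d\mu}\,\mu^\nu t_k(\mu x)$ stays bounded as $\mu\downarrow0$, and $\mu^\nu t_k(\mu x)$ converges in $\mathscr D'(\RR^d)$. The limit is a homogeneous extension of the right-hand side of \eqref{eq:limit}. This contradicts Lemma \ref{lem:homogeneous}.
\end{proof}

The next lemma allows us to remove the cutoff from a linear symmetry.

\begin{lemma}\label{lem:cutoff}
Let $u$ be a differential operator with $Ku+u^tK=0$ and $(u_x+u_y)E(x-y)=0$. Let $F$ be supported in a double cone $O$, let $f$ be a test function with $f=1$ near $\overline O$, and let $X$ have the characteristic $fu\Phi$. Then $G=T_1^{-1}\partial_XL$ satisfies $T(e^{iF}G)[0]=0$.
\end{lemma}
\begin{proof}
We have $\partial_XL=-\frac12\langle\Phi,V\Phi\rangle$ with $V=Kfu+u^tfK$. This operator vanishes near $\overline O$, and $G$ differs from $\partial_XL$ by a constant. By a partition of unity, $G$ is the sum of a term supported outside of the past of $\overline O$ and a term supported outside of its future. Causal factorization then gives
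\[
T(e^{iF}G)[0]=-\tfrac12\bigl\langle EVE,\,S(F)''[0]\bigr\rangle\ .
\]
The distribution $S(F)''[0]$ is supported in $O\times O$. There the kernel of $EVE=-i(fuE+Eu^tf)$ equals $-i(u_x+u_y)E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $\Delta X(F)=\Delta X(0)+O(F^3)$ for all $X$. Put $G_X=\partial_XL-\Delta X(0)$. Evaluating \eqref{eq:AMWI} at $F=0$ and at $\phi=0$, respectively, we get
\begin{equation}\label{eq:Ward}
T_1G_X=\langle L',T_1Q\rangle\ ,\qquad T\bigl(e^{iF}(\partial_XF+G_X)\bigr)[0]=O(F^3)\ .
\end{equation}
We shall construct a solution of \eqref{eq:ODE}.

\smallskip\noindent\emph{Step 1: higher spin Ward identities.}
Let $\xi$ be a Killing vector field and $u=\xi^r$ with $r$ odd. Write $\delta_uF=\langle F',u\Phi\rangle$. The operator $u$ satisfies the hypotheses of Lemma \ref{lem:cutoff}, so \eqref{eq:Ward} gives $T(e^{iF}\delta_uF)[0]=O(F^3)$. At first order this says $T_1(\delta_uF)[0]=0$. Since $T_1F[\phi]=T_1(F[\phi+\cdot\,])[0]$ by field independence, it follows that $T_1$ commutes with $\delta_u$. The second order then says that
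\[
\kappa(F_1,F_2)\doteq T_2(T_1^{-1}F_1,T_1^{-1}F_2)[0]\qquad\text{satisfies}\qquad\kappa(\delta_uF_1,F_2)+\kappa(F_1,\delta_uF_2)=0\ .
\]
In particular $\kappa$ is translation invariant, and we may place its second argument at the origin. For differential operators $w_1,\dots,w_{2k}$ with polynomial coefficients we define a distribution on $\RR^d$ by
\[
\kappa(w_1,\dots,w_{2k})(x)\doteq\kappa\Bigl(\prod_{i\le k}(w_i\Phi)(x),\prod_{i>k}(w_i\Phi)(0)\Bigr)\ .
\]
For $x\ne0$ it is given by Wick's theorem. Each term there joins the first $k$ slots to the last $k$ slots by $k$ propagators.

Call a multilinear, distribution valued map $\chi(w_1,\dots,w_{2k})$ a \emph{kernel} if it shares with $\kappa$ the following two properties.
\begin{enumerate}
\item[(a)] $\chi(\dots,x_\mu w_i,\dots)$ equals $x_\mu\chi(w)$ for $i\le k$, and vanishes for $i>k$.
\item[(b)] $\partial_\mu\chi(w)=\sum_{i\le k}\chi(\dots,\partial_\mu w_i,\dots)$.
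\end{enumerate}
An operator $u$ with polynomial coefficients acts on the $i$-th slot by $(u_i\chi)(w)=\chi(\dots,w_iu,\dots)$. These are $2k$ commuting left actions on the space of kernels. The Ward identities now read
\[
\textstyle\sum_{i=1}^{2k}\xi_i^r\,\kappa=0\qquad\text{for odd }r\ .
\]
By Newton's identities, the odd elementary symmetric polynomials $e_r$ in $\xi_1,\dots,\xi_{2k}$ also annihilate $\kappa$. Since $\prod_{j=2}^{2k}(\xi_1+\xi_j)=\sum_{r\text{ odd}}e_r\,\xi_1^{2k-1-r}$, we obtain
\begin{equation}\label{eq:product}
\pi(\xi)\,\chi(\xi)=0\ ,\qquad\pi(\xi)\doteq\prod_{j=2}^k(\xi_1+\xi_j)\ ,\qquad\chi(\xi)\doteq\prod_{j>k}(\xi_1+\xi_j)\,\kappa\ .
\end{equation}
The values of $\chi(\xi)$ are supported at the origin. Indeed, each term in Wick's theorem contains a propagator from slot $1$ to a slot $j>k$, and $\xi_1+\xi_j$ annihilates it.

\smallskip\noindent\emph{Step 2: contact terms.}
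Let $\N_r$ be the space of kernels for which $\chi(\partial^{\alpha_1},\dots,\partial^{\alpha_{2k}})$ is always a combination of derivatives of $\delta$ of order at most $r+\sum|\alpha_i|$. By (a), $(x_\mu)_i\N_r\subset\N_{r-1}$, and clearly $(\partial_\mu)_i\N_r\subset\N_{r+1}$. So Lorentz generators preserve $\N_r$. We claim that
\begin{equation}\label{eq:contact}
K_i\,\kappa\in\N_0\qquad\text{for }i\le k\ .
\end{equation}
By symmetry we may take $i=1$, and by (b) we may take $\alpha_1=0$. Put $B=\prod_{i=2}^k\partial^{\alpha_i}\Phi$ and $B'=\prod_{i>k}\partial^{\alpha_i}\Phi$. Choose $Q=fT_1^{-1}B$ and $F=T_1^{-1}B'(f')$ in \eqref{eq:Ward}. The terms of first order in $F$ give
\[
i\,\kappa\bigl((BK\Phi)(f),B'(f')\bigr)=T_1(\partial_XF)[0]\ .
\]
The right-hand side is the integral of $f'$ times a differential operator, of order at most $\max_{i>k}|\alpha_i|$, applied to $f$. This proves \eqref{eq:contact}.

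\smallskip\noindent\emph{Step 3: removing the factor $\pi$.}
Let $\omega$ be a Lorentz generator. We show that $\chi(\omega)\in\N_{-2}$.

Let $a$ be a translation, and expand \eqref{eq:product} for $\xi=a+t\omega$ in powers of $t$. The operator $\pi(a)$ has constant coefficients, so $\operatorname{ad}\pi(a)$ is locally nilpotent. Hence the kernels annihilated by some power of $\pi(a)$ form a submodule. By induction on the power of $t$, all coefficients of $\chi(a+t\omega)$ lie in this submodule. The top coefficient is $\chi(\omega)$, so $\pi(a)^{N(a)}\chi(\omega)=0$ for some $N(a)$.

Write $p_i=(\partial)_i$ for $i\le k$ and $P=p_1+\dots+p_k$. In $\CC[p_1,\dots,p_k,z]$ consider the homogeneous ideal generated by all $\pi(a)^{N(a)}$ and all $p_i^2+z^2$. On its zero set, $\prod_{j=2}^ka\cdot(p_1+p_j)=0$ for all $a$, so $p_1+p_j=0$ for some $j$. For $k=2$ this gives $P=0$. For $k=3$ it gives that $P$ is the remaining momentum, so $P^2+z^2=0$. In both cases $\Pi=P^2(P^2+z^2)$ vanishes on the zero set.

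By the Nullstellensatz, some power $\Pi^N$ lies in the ideal, and the coefficients $R_i$ of $p_i^2+z^2$ can be chosen homogeneous of degree $4N-2$. Put $z=m$. Since $K$ commutes with $\omega$, \eqref{eq:contact} gives $K_i\chi(\omega)\in\N_0$, and therefore
\[
\Pi^N\chi(\omega)=\sum_{i\le k}R_i\,K_i\,\chi(\omega)\in\N_{4N-2}\ .
\]
By (b), on arguments with constant coefficients $\Pi^N$ acts as the operator $\Box^N(\Box+m^2)^N$ on the values. This operator raises the order of a nonzero distribution supported at the origin by exactly $4N$. Hence $\chi(\omega)\in\N_{-2}$.

\smallskip\noindent\emph{Step 4: the differential equations.}
Put $\tau(w_1,\dots,w_k)=\kappa(w_1,\dots,w_k,1,\dots,1)$, and define $\N_r$ for maps with $k$ slots as before. Since $\omega$ vanishes at the origin, (a) and Step 3 give $\omega_1^k\tau\in\N_{-2}$.

The elements $b$ of the enveloping algebra of $\mathfrak{so}(1,d-1)$ with $b_1\tau\in\N_{-2}$ form a left ideal. It contains the span of all $\omega^k$. This span is $\operatorname{ad}$-invariant, so the left ideal contains the two-sided ideal which the span generates. Modulo this two-sided ideal every $\omega$ is nilpotent, and hence so is $\operatorname{ad}\omega$. By Engel's theorem the image of $\mathfrak{so}(1,d-1)$ is a nilpotent Lie algebra. As $\mathfrak{so}(1,d-1)$ is semisimple for $d\ge3$, the image is zero. In particular $C_1\tau\in\N_{-2}$ for the Casimir operator
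\[
C=\tfrac12(x_\mu\partial_\nu-x_\nu\partial_\mu)(x^\mu\partial^\nu-x^\nu\partial^\mu)=x^2\Box-\theta(\theta+d-2)\ .
\]

Let $t_l=\tau(\theta,\dots,\theta,1,\dots,1)$, with $l$ entries $\theta$. For $x\neq0$ it equals $k!\,E^{k-l}(\theta E)^l$. By (a) and (b),
\[
\theta t_l=(k-l)\,t_{l+1}+l\,\tau(\theta^2,\theta,\dots,\theta,1,\dots,1)\ .
\]
Insert $\theta^2=-(d-2)\theta-m^2x^2+x^2K-C$. By \eqref{eq:contact} the term $x^2K$ contributes a multiple of $x^2\delta=0$. The term $C$ contributes a combination of derivatives of $\delta$ of order at most $-2$, which is zero as well. So the $t_l$ solve \eqref{eq:ODE}, in contradiction to Lemma \ref{lem:ODE}.
\end{proof}

\subsection{Anomalies which depend on sources}\label{sec:noaction}
The anomaly in Theorem \ref{thm:UAMWI} is fixed by the requirement that it commutes with the addition of sources. One may give up this requirement and ask for any action of $\fX$ on interactions which deforms $\rho$ and preserves the vacuum functional. For massless fields in even dimensions this fails already at one loop. We restore $\hbar$ as a formal parameter and write $W=\exp\bigl(\frac i\hbar(\Gamma_0+\hbar\Gamma_1+\dots)\bigr)$.

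\begin{theorem}\label{thm:noaction}
Let $m=0$, $n\ge1$, and let $d\ge4$ be even. There is no linear map
\[
\fX\ni X\mapsto\sigma(X)=\rho(X)+\hbar\,c(X)+O(\hbar^2)\ ,
\]
whose coefficients are formal power series in $F$ with values in $\Floc$, local jointly in $X$ and $F$, such that
\[
[\sigma(X),\sigma(Y)]=\sigma([X,Y])\qquad\text{and}\qquad\langle W'(F),\sigma(X)(F)\rangle=0\ .
\]
No condition on the dependence on sources is imposed here.
\end{theorem}
\begin{proof}
A change of $T$ conjugates $\sigma$ by a local map $\id+O(\hbar)$. So we may assume that $T$ is translation invariant and $T_1=\id$. At order $\hbar$ the two conditions become
\begin{gather}
c([X,Y])=[\rho(X),c(Y)]-[\rho(Y),c(X)]\ ,\label{eq:c1}\\
\langle\Gamma_0'(F),c(X)(F)\rangle+\langle\Gamma_1'(F),\rho(X)(F)\rangle=0\ .\label{eq:c2}
\end{gather}
We restrict $X$ and $F$ to the first component of the field, and set the other components to zero in $c(X)(F)$. This preserves \eqref{eq:c1}.

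Let $D$ be the dilatation, with characteristic $u\Phi$, $u=\theta+\frac{d-2}2$. It has no compact support, but by locality $c(D)(F)$ is well defined if its term of order zero in $F$ is read as a Lagrangian.

On field monomials, $c$ is a differential operator in the test functions. Its coefficients are unique once all derivatives are moved off the test function of $X$. Replace them by their Taylor series at $x=0$, and decompose the result into components which are homogeneous under dilatations. Let $c^0$ be the invariant component. It is local, with polynomial coefficients. Equation \eqref{eq:c1} is a dilatation covariant system of linear differential equations for the coefficients, each involving finitely many of them. So $c^0$ satisfies it too. Invariance means $c^0([D,Y])=[\rho(D),c^0(Y)]$. Hence $\beta\doteq c^0(D)=\sum_r\frac1{r!}\beta_r$ commutes with every $\rho(Y)$:
\begin{equation}\label{eq:beta}
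\partial_Y\beta(F)=\langle\beta'(F),\partial_Y(L+F)\rangle\ .
\end{equation}

We first show that $\beta_2(F,F)\neq0$ for some $F=\int v\Phi^2$. For such $F$ the tree level insertion is $\langle\Gamma_0'(F),G\rangle=G[0]$. Moreover, $\Gamma_1(F)$ is a nonzero multiple of $\int v(x)v(y)\,t(x-y)$ up to terms of order $v^3$, where $t$ is an extension of $E^2$. The operator $u$ satisfies the hypotheses of Lemma \ref{lem:cutoff}. So if $X$ is $D$ with a cutoff as in that lemma, then $\partial_XL$ does not contribute to \eqref{eq:c2}. The term of second order of $c(D)(F)[0]$ is therefore a nonzero multiple of
\[
\int v(x)v(y)\,\bigl((\theta+2d-4)t\bigr)(x-y)\ .
\]
Its invariant component is the part with $d-4$ derivatives of $\delta$. By Lemma \ref{lem:homogeneous} this part is nonzero, and as $d-4$ is even it defines a nonzero quadratic form in $v$.

We now derive from \eqref{eq:beta} that $\beta_2(F,F)=0$. Take $Y$ with the characteristic $2f\partial_\mu\epsilon_F+(\partial_\mu f)\epsilon_F$. Then $\partial_Y(L+F)=0$, and since $f$ is arbitrary, \eqref{eq:beta} gives
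\[
\epsilon_F\,\partial_\mu\frac{\delta\beta(F)}{\delta\phi}=\frac{\delta\beta(F)}{\delta\phi}\,\partial_\mu\epsilon_F\ .
\]
At order zero in $F$, the quotient of $\delta\beta_0/\delta\phi$ by $L'$ has vanishing total derivatives, so it is a constant $a$. The map $b(F)=\beta(F)-a(L+F)$ also satisfies \eqref{eq:beta} and the last equation, and $\delta b_0/\delta\phi=0$. By induction on $r\ge1$, the field $\delta b_r(F,\dots,F)/\delta\phi$ is a constant multiple of $L'$. It has compact support, so it vanishes. Thus \eqref{eq:beta} reduces to $\langle b'(F),\partial_Y(L+F)\rangle=0$.

Finally let the characteristic of $Y$ be a test function which equals $1$ near the support of $F$. Then $\partial_YL$ is supported away from $F$. By locality, the terms of second order give $\beta_2(\partial_YF,F)=0$. Put $\beta_{r,l}=\beta_2(\int v\Phi^r,\int v\Phi^l)$. Polarization yields $r\,\beta_{r-1,l}+l\,\beta_{r,l-1}=0$. The cases $(r,l)=(0,5),(1,4),(2,3)$ give in turn $\beta_{0,4}=\beta_{1,3}=\beta_{2,2}=0$. This contradicts the nonvanishing of $\beta_2(F,F)$ shown above.
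\end{proof}

\section{Summary and Outlook}

In formal perturbation theory the UAMWI holds for all local field redefinitions of scalar fields, on every globally hyperbolic spacetime. The classical group $\K$ and the quantum group $\hK$ are two complements of the same renormalization group $\R$, and the anomaly $\zeta$ describes one of them in terms of the other. The cocycle relation and the extended Wess-Zumino condition of \cite{BDFR22} are the affine cases of \eqref{eq:twisted} and \eqref{eq:newWZ}. On Minkowski space the additional terms cannot be removed by any renormalization.

Some questions remain. Theorem \ref{thm:nogo} uses the symmetries of Minkowski space, and we do not know for which curved spacetimes its conclusion holds. Theorem \ref{thm:noaction} leaves massive fields and odd dimensions open. Finally, all our groups are formal. Whether \eqref{eq:twisted} can serve as an axiom for the C*-algebras of \cite{BDFR21} is not addressed here.

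\end{document}
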